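\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbb I}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\wto}{\rightsquigarrow}

\title{A short proof of the bias correction theorem\\ in multivariate extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical estimator of the stable tail dependence function has a bias that grows with the number of upper observations retained. Foug\`eres, de Haan and Mercadier (2015) removed it by combining three rescaled copies of the estimator, and established a functional limit theorem for the result. A short proof of that theorem is given here, under weaker hypotheses. A rescaling shows that the bias, however large, is insensitive to the displacement caused by the use of ranks. No derivative of the bias function, no limit theorem for quantile processes and no almost sure construction is needed. The limiting process is the one originally found. The closed form printed for its covariance is shown to be incorrect and is replaced.
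\end{abstract}

\section{Introduction}

The joint occurrence of large values in a random vector $(X^{(1)},\ldots,X^{(d)})$ is summarized by its stable tail dependence function (s.t.d.f.). Suppose that the marginal distribution functions $F_1,\ldots,F_d$ are continuous, and put $U^{(j)}=1-F_j(X^{(j)})$. For $\bx\in\R_+^d=[0,\infty)^d$, the s.t.d.f.\ is
\begin{equation}\label{eq:L}
L(\bx)=\lim_{t\to\infty}L_t(\bx),\qquad
L_t(\bx):=t\,\pr\{U^{(j)}\le x_j/t\text{ for some }j\}.
\end{equation}
Take $n$ independent copies of the vector and an intermediate sequence of integers $k=k(n)$, so that $k\to\infty$ and $k/n\to0$. The estimator of \citet{H92} is
\begin{equation}\label{eq:Lhat}
\hat L_k(\bx)=\frac1k\sum_{i=1}^n
\ind\bigl\{X_i^{(j)}\ge X^{(j)}_{n-[kx_j]+1,n}\text{ for some }j\bigr\},
\end{equation}
where $X^{(j)}_{m,n}$ is the $m$th order statistic of margin $j$ and $X^{(j)}_{n+1,n}=+\infty$. Its error has a random part of order $k^{-1/2}$ and a bias of the form $\alpha(n/k)M(\bx)$. \citet{FHM}, referred to below as FHM, cancel the bias by using the homogeneity of $M$. Their main result, Theorem~3, states that the corrected estimator is asymptotically Gaussian and centered although $\sqrt k\,\alpha(n/k)\to\infty$. Our aim is to give a short proof of it.

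The limit theory of $\hat L_k$ goes back to \citet{H92} and \citet{DH98}; see also \citet[Section~7.2]{dHF}. The smoothness required of $L$ was reduced by \citet{EKS}, \citet{BD13} and \citet{BSV}. In these works $\sqrt k$ times the bias is not allowed to diverge. The recent finite sample linearizations of \citet[Theorems~3.1 and~3.3]{BCEV} carry the supremum of that quantity in their error bounds, so that they do not cover the present regime either. For further developments of the correction itself, see \citet{BEGG} and \citet{EGG}.

The difficulty with a large bias is that ranking the data moves the argument $\bx$ by a random amount of order $k^{-1/2}$, and the effect of this move on the bias has to be $o(k^{-1/2})$. FHM work on a Skorohod construction. From \citet{dHF} they import the limit of the tail quantile processes and the linearization of $L$ along them, and they then linearize $M$ in the same way. We observe instead that $L_t-L$ is Lipschitz and almost homogeneous of order greater than one. By rescaling, it is therefore close to a function with an arbitrarily small Lipschitz constant (Lemma~\ref{lem:flat}). What remains is one exact identity for the order statistics and one use of the mean value theorem. The only substantial result quoted is the general bracketing central limit theorem.

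We have not found Lemma~\ref{lem:flat} in the literature, although deriving regularity from a rate of approximation is an old idea, familiar from Bernstein's inverse theorems. The other ingredients are known. The representation of $\hat L_k$ through a random change of argument is that of \citet{H92} and \citet{DH98}. The identity for order statistics is the one behind the results of \citet{B66} and \citet{V72}. The use of the mean value theorem with derivatives that are merely bounded near the boundary follows \citet{S12}; see also \citet{EKS}. The final cancellation of the bias is due to FHM.

One assertion of FHM's theorem cannot be retained. The closed form given there for the covariance of the limit is not the covariance of the process that the theorem defines. We give the correct expression and a counterexample to the printed one.

Section~\ref{sec:notation} lists the conditions and gives the expansion of $\hat L_k$. The limit theorems for the corrected estimators are stated in Section~\ref{sec:bias}. Two examples follow in Section~\ref{sec:examples}, and some comments in Section~\ref{sec:comments}. Section~\ref{sec:proofs} contains all the proofs.

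\section{Notation, assumptions and a first expansion}\label{sec:notation}

Write $|\bx|=\sum_j|x_j|$, let $\be_j$ be the $j$th unit vector, and let $\bx\vee\by$ be the componentwise maximum. The limit \eqref{eq:L} is assumed to exist throughout. Since each $U^{(j)}$ is uniform on $(0,1)$,
\begin{equation}\label{eq:basic}
|L_t(\bx)-L_t(\by)|\le|\bx-\by|,\qquad
L_t(c\bx)=cL_{t/c}(\bx),\qquad
L_t(u\be_j)=u,
\end{equation}
for $c>0$ and $0\le u\le t$. Hence $L$ is $1$-Lipschitz and homogeneous of order one. As in FHM, we assume:
\begin{itemize}
\item[(S)] for each $j$, the partial derivative $\partial_jL$ exists and is continuous on $\{\bx\in\R_+^d: x_j>0\}$.
\end{itemize}
We set $\partial_jL(\bx)=0$ if $x_j=0$; this value plays no role. Then $|\partial_jL|\le1$ everywhere.

The remaining hypotheses of Theorem~3 of FHM are the following.
\begin{itemize}
\item[(F1)] As $t\to\infty$, uniformly on every cube $[0,T]^d$,
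\[
L_t=L+\alpha(t)M+\alpha(t)\beta(t)\{N+o(1)\}.
\]
The functions $\alpha$ and $\beta$ are positive and regularly varying with negative indices $\rho$ and $\rho'$. The function $M$ is nonnull and differentiable, and $N$ is continuous and not a multiple of $M$.
\item[(F2)] $\sqrt k\,\alpha(n/k)\to\infty$ and $\sqrt k\,\alpha(n/k)\beta(n/k)\to0$.
\item[(F3)] An estimator $\hat\rho$ and an intermediate sequence $k_\rho$ are given such that $k=o(k_\rho)$ and $\sqrt{k_\rho}\,\alpha(n/k_\rho)(\hat\rho-\rho)$ converges in distribution.
\end{itemize}
We shall use only two consequences of these.
\begin{itemize}
\item[(B)] There are real numbers $\alpha_n$, a number $\rho<0$ and a continuous function $M$, homogeneous of order $1-\rho$, such that $\sqrt k\,(L_{n/k}-L-\alpha_nM)\to0$ uniformly on every cube.
\item[(R)] $\hat\rho\to\rho$ and $\sqrt k\,\alpha_n(\hat\rho-\rho)\to0$ in probability.
\end{itemize}

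\begin{proposition}\label{prop:cond}
Conditions \textup{(F1)} and \textup{(F2)} imply \textup{(B)} with $\alpha_n=\alpha(n/k)$. Together with \textup{(F3)}, they also imply \textup{(R)}.
\end{proposition}

The arrow $\wto$ stands for weak convergence in the space of bounded functions with the supremum norm, in the sense of \citet[Chapter~18]{vdV}. Unless another domain is named, it holds on $[0,T]^d$ for every $T>0$. For the processes below it implies the convergence in $D([0,T]^d)$ stated by FHM, the Skorohod topology being weaker than the uniform one. Probabilities are outer probabilities where necessary.

Let $W_L$ be a continuous centered Gaussian process with covariance
\begin{equation}\label{eq:K}
K(\bx,\by)=L(\bx)+L(\by)-L(\bx\vee\by),
\end{equation}
and define
\begin{equation}\label{eq:Phi}
(\Phi g)(\bx):=g(\bx)-\sum_{j=1}^d\partial_jL(\bx)\,g(x_j\be_j),\qquad Z_L:=\Phi W_L.
\end{equation}
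These are the processes $W_L$ and $Z_L$ of FHM. The paths of $Z_L$ are continuous. Indeed, the $j$th term of the sum is continuous where $x_j>0$ by (S), and where $x_j=0$ because $\partial_jL$ is bounded and $W_L(\mathbf 0)=0$.

\begin{proposition}\label{prop:exp}
Under \textup{(S)} and \textup{(B)},
\[
G_n:=\sqrt k\,(\hat L_k-L-\alpha_nM)\wto Z_L.
\]
\end{proposition}

\section{Limit theorems for the bias reduction procedure}\label{sec:bias}

For $c>0$, put
\[
\hat L_{k,c}(\bx):=c^{-1}\hat L_k(c\bx),\qquad
\hat\Delta_{k,c}:=\hat L_{k,c}-\hat L_k.
\]
The leading term of the bias of $\hat L_{k,c}$ is $c^{-\rho}\alpha_nM$. Both estimators of FHM combine several values of $c$ so that these terms cancel.

\subsection{Correction based on an estimator of $\rho$}

Fix $a>0$, and let
\[
b=(a^{-\rho}+1)^{-1/\rho},\qquad \hat b=(a^{-\hat\rho}+1)^{-1/\hat\rho}.
\]
The main estimator of FHM is
\begin{equation}\label{eq:ring}
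\mathring L_{k,a,k_\rho}:=\hat L_{k,a}-\hat\Delta_{k,\hat b}
=\hat L_k+\hat L_{k,a}-\hat L_{k,\hat b}.
\end{equation}
Under (R), it is well defined on any given cube with probability tending to one. Its value on the exceptional event is immaterial.

\begin{theorem}\label{thm:main}
Assume \textup{(S)}, \textup{(B)} and \textup{(R)}; in particular, it suffices to assume \textup{(S)} and \textup{(F1)--(F3)}. Then
\[
\sqrt k\,(\mathring L_{k,a,k_\rho}-L)\wto\mathring Y_a,\qquad
\mathring Y_a(\bx):=Z_L(\bx)+a^{-1}Z_L(a\bx)-b^{-1}Z_L(b\bx).
\]
The process $\mathring Y_a$ is continuous, centered and Gaussian. With $\Gamma(\bx,\by)=\E[Z_L(\bx)Z_L(\by)]$, $(c_1,c_2,c_3)=(1,a,b)$ and $(\lambda_1,\lambda_2,\lambda_3)=(1,a^{-1},-b^{-1})$, its covariance is
\begin{equation}\label{eq:cov}
\E[\mathring Y_a(\bx)\mathring Y_a(\by)]
=\sum_{l,m=1}^3\lambda_l\lambda_m\,\Gamma(c_l\bx,c_m\by).
\end{equation}
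\end{theorem}

\begin{remark}\label{rk:cov}
FHM define $\mathring Y_a$ in the same way, but state that its covariance is
\begin{equation}\label{eq:wrong}
(1-b^{-1/2}+a^{-1/2})^2\,\Gamma(\bx,\by).
\end{equation}
This is obtained by replacing $Z_L(c\,\cdot)$ with $\sqrt c\,Z_L$. The two processes have the same law, but the replacement changes their joint law with $Z_L$. Section~\ref{sec:logistic} shows that \eqref{eq:wrong} is false in general.
\end{remark}

\subsection{Correction without an estimator of $\rho$}

For $0<a<1$, the second estimator of FHM is
\[
\tilde L_{k,a,k_\rho}(\bx):=
\frac{\hat L_k(\bx)\hat\Delta_{k_\rho,a}(a\bx)-\hat L_k(a\bx)\hat\Delta_{k_\rho,a}(\bx)}
{\hat\Delta_{k_\rho,a}(a\bx)-a\hat\Delta_{k_\rho,a}(\bx)}.
\]
Its limit, the subject of their Theorem~4, follows in the same manner.

\begin{theorem}\label{thm:second}
Assume \textup{(S)} and \textup{(F1)}, and suppose that $M$ has no zero in $(0,\infty)^d$. Let $k$ and $k_\rho$ be intermediate sequences that both satisfy \textup{(F2)}, with $k=o(k_\rho)$. Then, on $[\varepsilon,T]^d$ for all $0<\varepsilon<T$,
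\[
\sqrt k\,(\tilde L_{k,a,k_\rho}-L)\wto\tilde Y_a,\qquad
\tilde Y_a(\bx):=\frac{a^{-\rho}Z_L(\bx)-a^{-1}Z_L(a\bx)}{a^{-\rho}-1}.
\]
\end{theorem}

\begin{remark}
Condition (F2) for $k_\rho$ is not listed in Theorem~4 of FHM, but their proof uses it when it applies their Lemma~7 with $k_\rho$ in place of $k$. Their further condition $\sqrt k=O(\sqrt{k_\rho}\,\alpha(n/k_\rho))$ is not needed. The covariance printed in their Theorem~4 is affected by the replacement described in Remark~\ref{rk:cov}.
\end{remark}

\section{Theoretical examples}\label{sec:examples}

Both examples are bivariate, and neither is used in the proofs.

\subsection{The covariance in a logistic model}\label{sec:logistic}

Consider the extreme value distribution with $L(\bx)=(x_1^2+x_2^2)^{1/2}$. It satisfies (S), and it satisfies (F1) with $\alpha(t)=\beta(t)=1/t$ (FHM, Section~4.4). Thus $\rho=-1$. With $\one=(1,1)$ we have
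\[
Z_L(u\one)=W_L(u\one)-2^{-1/2}\{W_L(u\be_1)+W_L(u\be_2)\}.
\]
Let $0<u\le v$ and $r=(u^2+v^2)^{1/2}-v$. Formula \eqref{eq:K} gives
\begin{gather*}
K(u\one,v\one)=\sqrt2\,u,\qquad K(u\one,v\be_j)=\sqrt2\,u-r,\\
K(u\be_j,v\one)=K(u\be_j,v\be_j)=u,\qquad K(u\be_1,v\be_2)=K(u\be_2,v\be_1)=u-r,
\end{gather*}
whence $\Gamma(u\one,v\one)=(\sqrt2-1)\,r$. Take $a=1$, a value expressly allowed in Remark~8 of FHM. Then $b=2$ and $\mathring Y_1(\one)=2Z_L(\one)-\frac12Z_L(2\cdot\one)$, so that
\[
\operatorname{Var}\mathring Y_1(\one)=\tfrac92(\sqrt2-1)^2-2(\sqrt2-1)(\sqrt5-2)\approx0.577.
\]
Formula \eqref{eq:wrong} gives $(2-2^{-1/2})^2(\sqrt2-1)^2\approx0.287$ instead.

\subsection{A bias function that is not differentiable}\label{sec:kink}

Let the law of $(U^{(1)},U^{(2)})$ be the mixture, with equal weights, of its law in the previous example and of the copula $\min(u,v)\max(u,v)^{1/2}$ of \citet{CA81}. Then $L_t=L+t^{-1/2}M+O(t^{-1})$ uniformly on cubes, with
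\[
L(\bx)=\tfrac12\{x_1+x_2+(x_1^2+x_2^2)^{1/2}\},\qquad
M(\bx)=-\tfrac12\min(x_1,x_2)\max(x_1,x_2)^{1/2}.
\]
Condition (F1) fails, since $M$ is not differentiable on the diagonal. Conditions (S) and (B) hold with $\rho=-1/2$ whenever $k=o(n^{2/3})$. This includes the range $n^{1/2}\ll k\ll n^{2/3}$, in which the bias dominates the random error.

\section{Concluding comments}\label{sec:comments}

The homogeneity of the bias is used twice. In FHM it is what allows three estimators to be combined into an unbiased one. Here it also supplies the regularity needed to pass from known margins to ranks. As a result, the third-order condition serves only to bound a remainder, and the differentiability of $M$ can be dropped. Standard errors for the corrected estimator should be computed from \eqref{eq:cov}: in the logistic example, \eqref{eq:wrong} gives about half of the true variance.

\section{Proofs}\label{sec:proofs}

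\begin{proof}[Proof of Proposition~\ref{prop:cond}]
By \eqref{eq:basic}, $(L_t-L)(c\bx)=c\,(L_{t/c}-L)(\bx)$. Dividing by $\alpha(t)$ and letting $t\to\infty$ gives $M(c\bx)=c^{1-\rho}M(\bx)$. The remainder in (B) is $O(\sqrt k\,\alpha(n/k)\beta(n/k))$, which tends to zero. As $\alpha$ is regularly varying with negative index, $\alpha(t)\le2\alpha(s)$ for all $t\ge s$ once $s$ is large; this is Potter's bound \citep[Proposition~B.1.9]{dHF}. For intermediate sequences with $k=o(k_\rho)$ we thus have
\begin{equation}\label{eq:ratio}
\sqrt k\,\alpha(n/k)=o\bigl(\sqrt{k_\rho}\,\alpha(n/k_\rho)\bigr).
\end{equation}
Then (F3) gives $\sqrt k\,\alpha_n(\hat\rho-\rho)\to0$ in probability, and $\hat\rho\to\rho$ follows because $\sqrt k\,\alpha_n\to\infty$.
\end{proof}

From now on $t=n/k$. With $U_i^{(j)}=1-F_j(X_i^{(j)})$, define
\[
V_n(\bx):=\frac1k\sum_{i=1}^n\ind\{U_i^{(j)}\le x_j/t\text{ for some }j\},\qquad
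W_n:=\sqrt k\,(V_n-L_t),\qquad
B_n:=\sqrt k\,\alpha_nM.
\]
Proposition~\ref{prop:exp} rests on two lemmas, one for $W_n$ and one for $B_n$. The first is well known \citep[Proposition~7.2.3]{dHF}. For completeness we deduce it from the bracketing central limit theorem \citep[Theorem~19.28 and Lemma~18.15]{vdV}, which reads as follows.

\begin{quote}
Let $\bU_1,\bU_2,\ldots$ be i.i.d., and let $f_{n,\bx}$, $\bx\in[0,T]^d$, be measurable functions with envelope $H_n$. Suppose that $\E H_n^2=O(1)$, that $\E H_n^2\ind\{H_n>\varepsilon\sqrt n\}\to0$ for every $\varepsilon>0$, and that $\operatorname{Cov}(f_{n,\bx},f_{n,\by})$ converges for all $\bx,\by$. Suppose also that, whenever $\delta_n\downarrow0$,
\[
\sup_{|\bx-\by|<\delta_n}\E(f_{n,\bx}-f_{n,\by})^2\to0,\qquad
\int_0^{\delta_n}\sqrt{\log \mathcal N_n(\varepsilon)}\,d\varepsilon\to0,
\]
where $\mathcal N_n(\varepsilon)$ is the number of $L^2$-brackets of size $\varepsilon$ needed to cover the $n$th class. Then $n^{-1/2}\sum_{i\le n}\{f_{n,\bx}(\bU_i)-\E f_{n,\bx}\}$ converges weakly to a centered Gaussian process with the limiting covariance, whose paths are uniformly continuous for its standard deviation semimetric.
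\end{quote}

\begin{lemma}\label{lem:clt}
$W_n\wto W_L$.
\end{lemma}

\begin{proof}
The process $W_n$ corresponds to $f_{n,\bx}(\mathbf u)=\sqrt t\,\ind\{u_j\le x_j/t\text{ for some }j\}$. The envelope $f_{n,(T,\ldots,T)}$ is bounded by $\sqrt t=o(\sqrt n)$ and has second moment at most $dT$. The covariance is
\[
L_t(\bx)+L_t(\by)-L_t(\bx\vee\by)-t^{-1}L_t(\bx)L_t(\by)\to K(\bx,\by).
\]
The margins being uniform, $\E(f_{n,\bx}-f_{n,\by})^2\le|\bx-\by|$. Since $f_{n,\bx}$ increases with $\bx$, a grid of mesh less than $\varepsilon^2/d$ yields $\mathcal N_n(\varepsilon)\le(1+dT/\varepsilon^2)^d$. So the theorem applies. The standard deviation semimetric of the limit is at most $|\bx-\by|^{1/2}$, and its paths are therefore continuous.
\end{proof}

Call a sequence of possibly random functions $g_n$ \emph{flat} if, for all $C,T>0$,
\[
\sup\bigl\{|g_n(\bx)-g_n(\by)|:\ \bx,\by\in[0,T]^d,\ |\bx-\by|\le Ck^{-1/2}\bigr\}\to0
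\quad\text{in probability}.
\]
A sequence that converges weakly to a process with continuous paths is asymptotically equicontinuous, hence flat. The sequence $B_n$ may be unbounded, but it is flat too.

\begin{lemma}\label{lem:flat}
Under \textup{(B)}, the sequence $B_n$ is flat.
\end{lemma}

\begin{proof}
Fix $c>1$. By homogeneity and by (B) on $[0,cT]^d$,
\[
B_n(\bx)=c^{\rho-1}B_n(c\bx)=c^{\rho-1}\sqrt k\,(L_t-L)(c\bx)+o(1)
\]
uniformly on $[0,T]^d$. Both $L_t$ and $L$ are $1$-Lipschitz, so $|\bx-\by|\le Ck^{-1/2}$ implies
\[
|B_n(\bx)-B_n(\by)|\le2Cc^\rho+o(1),
\]
again uniformly. Let $n\to\infty$, and then $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
The map $\Phi$ is linear and bounded for the supremum norm on each cube, so that $\Phi W_n\wto Z_L$. It is therefore enough to show that $G_n=\Phi W_n+o_\pr(1)$. Here and below, remainders are uniform in $\bx\in[0,T]^d$. Note that $W_n$, $\Phi W_n$ and $B_n$ are all flat.

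Let $\bS=\bS(\bx)$ have coordinates $S_j=t\,U^{(j)}_{[kx_j],n}$, where $U^{(j)}_{0,n}=0$. Almost surely, $U_1^{(j)},\ldots,U_n^{(j)}$ are positive and distinct for each $j$. Then $\hat L_k(\bx)=V_n(\bS)$ and $V_n(S_j\be_j)=[kx_j]/k$. Since $L_t(S_j\be_j)=S_j$, the second equality can be written as
\begin{equation}\label{eq:rank}
\sqrt k\,(S_j-x_j)=-W_n(S_j\be_j)+\frac{[kx_j]-kx_j}{\sqrt k}.
\end{equation}
By Lemma~\ref{lem:clt}, $V_n((T+1)\be_j)\to T+1$ in probability. Hence, with probability tending to one, $\bS(\bx)\in[0,T+1]^d$ for all $\bx\in[0,T]^d$. As $W_n$ is bounded in probability on that cube, \eqref{eq:rank} gives $|\bS-\bx|=O_\pr(k^{-1/2})$.

If $x_j=0$, then $S_j=0$. Every other coordinate is positive on the open segment from $\bx$ to $\bS$. So (S) permits the use of the mean value theorem, which gives a point $\bxi$ of the segment with
\[
L(\bS)-L(\bx)=\sum_{j=1}^d\partial_jL(\bxi)\,(S_j-x_j).
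\]
Using this equality, \eqref{eq:rank} and (B), we obtain
\begin{align*}
G_n(\bx)&=W_n(\bS)+\sqrt k\,\{L(\bS)-L(\bx)\}+\sqrt k\,(L_t-L)(\bS)-B_n(\bx)\\
&=W_n(\bS)-\sum_{j=1}^d\partial_jL(\bxi)\,W_n(S_j\be_j)+B_n(\bS)-B_n(\bx)+o_\pr(1).
\end{align*}
The points $\bx$, $\bxi$ and $\bS$ lie within $O_\pr(k^{-1/2})$ of one another. The flatness of $B_n$ removes the difference $B_n(\bS)-B_n(\bx)$. That of $W_n$, with $|\partial_jL|\le1$, allows $\bS$ to be replaced by $\bxi$ in the other terms. That of $\Phi W_n$ then gives
\[
G_n(\bx)=(\Phi W_n)(\bxi)+o_\pr(1)=(\Phi W_n)(\bx)+o_\pr(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homogeneity of $L$ and $M$ yields the exact relation
\begin{equation}\label{eq:scale}
\sqrt k\,(\hat L_{k,c}-L)(\bx)=c^{-1}G_n(c\bx)+c^{-\rho}B_n(\bx),\qquad c>0.
\end{equation}
Apply it with $c=1$, $a$ and $\hat b$. Since $1+a^{-\rho}=b^{-\rho}$,
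\[
\sqrt k\,(\mathring L_{k,a,k_\rho}-L)(\bx)
=G_n(\bx)+a^{-1}G_n(a\bx)-\hat b^{-1}G_n(\hat b\bx)+(b^{-\rho}-\hat b^{-\rho})B_n(\bx).
\]
Now $\hat b$ is a smooth function of $\hat\rho$ near $\rho$. By (R), $\hat b\to b$ in probability, and the last term is $O_\pr(\sqrt k\,|\alpha_n(\hat\rho-\rho)|)=o_\pr(1)$ uniformly on $[0,T]^d$. By Proposition~\ref{prop:exp} and Slutsky's lemma, $(G_n,\hat b)\wto(Z_L,b)$. Recalling that $b>\max(1,a)$, consider the map
\[
(g,c)\mapsto g+a^{-1}g(a\,\cdot)-c^{-1}g(c\,\cdot),
\]
which sends a bounded function on $[0,2bT]^d$ and a number $c\in(0,2b)$ to a bounded function on $[0,T]^d$. It is continuous at $(g,b)$ whenever $g$ is continuous, so the continuous mapping theorem gives the convergence to $\mathring Y_a$. The properties of $\mathring Y_a$, including \eqref{eq:cov}, follow from its definition by linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
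Propositions~\ref{prop:cond} and~\ref{prop:exp} apply to both sequences. Relation \eqref{eq:scale} for $k_\rho$ gives
\[
\hat\Delta_{k_\rho,a}=(a^{-\rho}-1)\,\alpha(n/k_\rho)M+O_\pr(k_\rho^{-1/2})
\]
uniformly on $[0,T]^d$. On $[\varepsilon,T]^d$, where $|M|$ is bounded away from zero, we therefore have uniformly
\[
q(\bx):=\frac{\hat\Delta_{k_\rho,a}(a\bx)}{a\hat\Delta_{k_\rho,a}(\bx)}
=a^{-\rho}+O_\pr\Bigl(\frac1{\sqrt{k_\rho}\,\alpha(n/k_\rho)}\Bigr).
\]
Since $\tilde L_{k,a,k_\rho}=(q\hat L_k-\hat L_{k,a})/(q-1)$, relation \eqref{eq:scale} for $k$ shows that
\[
\sqrt k\,(\tilde L_{k,a,k_\rho}-L)
=\frac{q\,G_n-a^{-1}G_n(a\,\cdot)+(q-a^{-\rho})B_n}{q-1}.
\]
By \eqref{eq:ratio}, $(q-a^{-\rho})B_n=o_\pr(1)$. As $q\to a^{-\rho}\ne1$ uniformly in probability, the result follows from Proposition~\ref{prop:exp} and the continuous mapping theorem.
\end{proof}

\end{document}
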